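\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\widehat{\mathcal D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fK}{\mathfrak K}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Embeddings for arbitrary radial weights]{Carleson measures and tent space
embeddings for Bergman spaces with an arbitrary radial weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

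\begin{document}

\begin{abstract}
We characterize the bounded and the compact embeddings of the Bergman space
$A^p_\om$ into the tent space $T^q_s(\nu,\sigma)$ for all $0<p,q,s<\infty$ and all
pairs of radial weights $\om,\sigma$. No doubling or smoothness is assumed. The
theorems of Pel\'aez, R\"atty\"a and Sierra and of Lv and Pau concern one doubling
weight $\om=\sigma$. In particular, we obtain a geometric description of the
$q$-Carleson measures for $A^p_\om$ for every radial weight. We also show that the
criterion of Pel\'aez, R\"atty\"a and Sierra fails for every non-doubling weight,
except in the trivial case $q=s$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{radial measure} is a finite positive rotation-invariant Borel measure on
$\D\setminus\{0\}$. A radial weight $\om$ is identified with $\om\,dA$. Throughout,
$\om$ and $\sigma$ are radial measures, and $\om(\{|z|>R\})>0$ for all $R<1$. The
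Bergman space $A^p_\om$ consists of the analytic functions on $\D$ that belong to
$L^p(\om)$. Put
\[
\Gamma(\zeta)=\Big\{z:|\arg z-\arg\zeta|<\tfrac12\Big(1-\frac{|z|}{|\zeta|}\Big)\Big\},
\qquad T(z)=\{\zeta\in\D:z\in\Gamma(\zeta)\}.
\]
For a positive Borel measure $\nu$ on $\D$, finite on compact sets, the tent space
$T^q_s(\nu,\sigma)$ is defined by
\[
\|f\|^q_{T^q_s(\nu,\sigma)}=\int_\D\Big(\int_{\Gamma(\zeta)}|f|^s\,d\nu\Big)^{q/s}d\sigma(\zeta).
\]

\subsection{Known results}
A radial weight belongs to $\DD$ if $\int_R^1\om\le C\int_{(1+R)/2}^1\om$ for
$0\le R<1$. Pel\'aez, R\"atty\"a and Sierra \cite[Theorem 1]{PRS} proved that, if
$\om\in\DD$ and $1+\frac sp-\frac sq>0$, then
\begin{equation}\label{PRS}
A^p_\om\subset T^q_s(\nu,\om)\iff
A^p_\om\subset L^{p+s-ps/q}\big(\om(T(z))\,d\nu(z)\big),
\end{equation}
with a similar statement for compactness. The right-hand side had been described
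for $\om\in\DD$ by Pel\'aez and R\"atty\"a \cite{PR2}. Lv and Pau \cite{LP1} later
treated the remaining exponents, still for $\om\in\DD$. For cones with vertices on
the unit circle, all exponents are treated in \cite{LP2} (Hardy spaces) and
\cite{LPW} (standard Bergman spaces).

Outside $\DD$, Carleson measures are known for classes of smooth rapidly decreasing
weights \cite{Ol,PP}. For a general radial weight there are sufficient conditions,
such as \cite[Proposition 3.11]{Pe}. To our knowledge no characterization was known
in that generality, even for $q=s$, which is the Carleson measure problem.

We remove the doubling hypothesis, for all exponents and for two unrelated weights.
The criteria use a family of boxes computed from the moments of $\om$.

\subsection{The boxes of a radial weight}
Write $z=e^{x+2\pi i\theta}$ as $(x,\theta)$, where $\theta\in\T=\mathbb R/\mathbb Z$,
and let $\Omega=[-1,0)\times\T=\{1/e\le|z|<1\}$. The part of a measure in $|z|<1/e$
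affects neither boundedness nor compactness of the embeddings. We therefore assume
that \emph{the measures $\nu$ and $\eta$ below are carried by $\Omega$}. Define
\[
m(t)=\int_\D|z|^t\,d\om,\qquad W(z)=\sup_{t\ge0}\frac{|z|^t}{m(t)},\qquad
\Psi(x)=\log W(e^x).
\]
The function $\Psi$ is convex. The \emph{chord} of a convex function over $[a,b]$ is
the affine function that agrees with it at $a$ and $b$. The \emph{height} of the
chord is the maximum on $[a,b]$ of the chord minus the function.

Let $x_0=-1$. Let $x_{k+1}$ be the least number in $(x_k,0)$ for which the chord
$\ell_k$ of $\Psi$ over $[x_k,x_{k+1}]$ has height $1$. Let $t_k$ be the slope of
$\ell_k$, and put $t_{-1}=0$. Partition $[-1,0)$ into half-open intervals
$Z_k\ni x_k$, $k\ge0$, by cutting at the midpoints $(x_k+x_{k+1})/2$. The annuli
$Z_k\times\T$ are called \emph{zones}. Put
\[
\delta_k=\frac1{2(t_k-t_{k-1})},\qquad \rho(x)=\max\{\delta_k,|x-x_k|\}\quad(x\in Z_k).
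\]
For $z=(x,\theta)$ with $x\in Z_k$, let $I$ be the dyadic arc containing $\theta$
with $\rho(x)\le|I|<2\rho(x)$. The \emph{box} of $z$ is
\[
B=B(z)=\big(Z_k\cap[x_k-|I|,\,x_k+|I|]\big)\times I .
\]
Its \emph{size} is $|B|=|I|$ and its \emph{top} is $B^\circ=\{z':B(z')=B\}$. Its
\emph{base} is $B^*=\{k\}\times I$, a subset of $\Lambda=\{0,1,2,\dots\}\times\T$.
Each circle of $\Lambda$ carries Lebesgue measure. Section \ref{s:geom} shows that
these objects are well defined. For a measure $\eta$ put
\[
\cS\eta=\sum_B\frac{\eta(B^\circ)}{|B|}\one_{B^*},\qquad
C_a(\eta)=\begin{cases}\sup_B\eta(B)/|B|^{1/a},&0<a\le1,\\[2pt]
\|\cS\eta\|_{L^{a'}(\Lambda)},&1<a<\infty,\end{cases}
\]
where $a'=a/(a-1)$. Implicit constants depend only on the exponents and on $\om$.

\subsection{New results}

\begin{theorem}\label{t:carleson}
For every $\om$ as above, all $0<p,q<\infty$ and every positive Borel measure $\eta$,
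\[
\|I_d\|^q_{A^p_\om\to L^q(\eta)}\asymp C_{p/q}(W^{q/p}\eta).
\]
In particular, for $p\le q$, $\eta$ is a $q$-Carleson measure for $A^p_\om$ if and
only if $\int_BW^{q/p}\,d\eta\le C|B|^{q/p}$ for all boxes $B$.
\end{theorem}

For tent spaces we use the notation
\[
P=\frac ps,\qquad u=\frac qs,\qquad \frac1r=\max\Big\{0,\frac1u-\frac1P\Big\},\qquad
d\mu=W^{s/p}\,d\nu,
\]
\[
\cA\eta(\zeta)=\eta(\Gamma(\zeta)),\qquad a_B=|B|^{-1/P}\cA(\one_B\mu),\qquad
\alpha_B=\|a_B\|_{L^u(\sigma)}.
\]

In the range $s<\min\{p,q\}$ we use two more testing quantities. A \emph{square} is
a product $Q=J\times I\subset\Omega$ of a dyadic interval and a dyadic arc of the
same length, denoted by $|Q|$. Let $Q+j$ be its translate by $j|Q|$ in the variable
$x$, taken to be empty if it leaves $\Omega$. Put
\[
Q^+=\bigcup_{j=2}^7(Q+j),\qquad Q^\flat=\{z\in Q:|B(z)|\le|Q|/4\},\qquad
d\beta(z)=\Big(\frac{\mu(B(z))}{|B(z)|}\Big)^{P'-1}d\mu(z),
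\]
\[
\alpha'_Q=\frac{C_P\big(\sigma(Q\cap T(\cdot))\,\mu\big)}{\sigma(Q)^{1/u'}},\qquad
\alpha''_Q=\frac{\big\|\sum_{R\subset Q}\beta(R^\flat)\one_{R^+}\big\|_{L^u(\sigma)}}
{\beta(Q^\flat)^{1/P}},
\]
where $R$ runs over squares. The families $\alpha,\alpha',\alpha''$ are indexed,
respectively, by the following three \emph{forests}. Their nodes $F$ are ordered by
inclusion, and each node carries a set $E_F$ in a space with a measure $\fm$:
\begin{itemize}
\item[(F1)] the boxes, with $E_B=B^*$ and $\fm$ the measure of $\Lambda$;
\item[(F2)] the squares, with $E_Q=Q$ and $\fm=\sigma$;
\item[(F3)] the squares with compact closure in $\D$, with $E_Q=Q^\flat$ and $\fm=\beta$.
\end{itemize}
A family of nodes is \emph{sparse} if its sets $E_F$ have positive measure and
contain pairwise disjoint subsets of at least half their measure. Let $[\alpha]_r$
be the supremum of the $\ell^r$ norms of $\alpha$ over sparse families. When
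$p\le q$ we have $r=\infty$, and $[\alpha]_r$ is just the supremum over the nodes of
positive measure.

\begin{theorem}\label{t:main}
Let $\om,\sigma$ be as above, let $0<p,q,s<\infty$, and let $\|I_d\|\in[0,\infty]$ be
the norm of the embedding $A^p_\om\to T^q_s(\nu,\sigma)$.
\begin{itemize}
\item[(a)] If $p\le\min\{q,s\}$, then $\|I_d\|^s\asymp\sup_B\alpha_B$.
\item[(b)] If $s<\min\{p,q\}$, then $\|I_d\|^s\asymp[\alpha]_r+[\alpha']_r+[\alpha'']_r$.
\item[(c)] If $q<p<s$, then
$\|I_d\|^s\asymp\sup\big(\sum_B\|\one_{G_B}a_B\|_{L^u(\sigma)}^r\big)^{1/r}$, the
supremum being over all families of pairwise disjoint Borel sets $G_B\subset\D$.
\item[(d)] If $q\le s\le p$, then
$\|I_d\|^s\asymp\inf_hC_P\big((\int_{T(\cdot)}h\,d\sigma)\,\mu\big)$, the infimum
being over all $h>0$ with $\|1/h\|_{L^{q/(s-q)}(\sigma)}\le1$. For $q=s$ one takes $h=1$.
\end{itemize}
The embedding is compact if and only if the corresponding quantity for
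$\one_{\{|z|>R\}}\nu$ tends to $0$ as $R\to1$. If $q<p$, it is compact whenever it
is bounded.
\end{theorem}

The four cases cover all exponents. For $p\le q$ and for $q=s$ the criteria are
explicit. In the other cases they involve an optimization, and we do not claim a
closed formula.

The next result shows that the criterion has to change form outside $\DD$. (For
$q=s$, \eqref{PRS} is Fubini's theorem.)

\begin{theorem}\label{t:sharp}
Fix $p,q,s$ with $q\ne s$ and $1+\frac sp-\frac sq>0$, and let $\om$ be a radial
weight. If \eqref{PRS} holds for every $\nu$, then $\om\in\DD$.
\end{theorem}

For $b$ analytic let $J_bf(z)=\int_0^zfb'$. By \cite[Theorem 4.2]{PR1}, every radial
weight $\sigma$ satisfies $\|F\|_{A^q_\sigma}\asymp\|F'\|_{T^q_2(dA,\sigma)}$ when
$F(0)=0$, with constants independent of $F$. This gives the following.

\begin{corollary}
For all radial weights $\om,\sigma$ and $0<p,q<\infty$, boundedness and compactness
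of $J_b:A^p_\om\to A^q_\sigma$ are characterized by Theorem \ref{t:main} with $s=2$
and $d\nu=\one_\Omega|b'|^2dA$. For example, $J_b$ is bounded on $A^2_\om$ if and only if
\[
\sup_B\frac1{|B|}\int_B|b'(z)|^2\,W(z)\,\om(T(z))\,dA(z)<\infty .
\]
\end{corollary}

\subsection{Method and credits}
The main step is Proposition \ref{p:transfer}. It replaces $A^p_\om$, for every
radial $\om$, by a space defined through a dyadic maximal function on $\Lambda$.

Several ideas come from earlier work. The approximation of log-convex functions by
lacunary sums goes back to Erd\H os and K\H ov\'ari \cite{EK}; see also \cite{AD}.
Polynomial blocks attached to circles appear in the work of Lusky; see \cite{HL}.
Random signs are used as by Luecking \cite{Lu}, and Lemma \ref{l:carleson} is a
dyadic form of tent space duality \cite{CMS}. Lemma \ref{l:parallel} adapts the
parallel stopping proof of Sawyer-type testing conditions, in the sequential form
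of \cite{HHL}. The splitting behind \eqref{oinarov} is modelled on the theory of
Oinarov kernels \cite{Oi}. Cases (c) and (d) use ideas from the factorization
theory of Nikishin, Maurey and Pisier \cite{Ma,Pi}.

Below, $M$ is the Hardy--Littlewood maximal operator on $\T$, or on each circle of
$\Lambda$, and $\av\vp_F$ is the $\fm$-average of $\vp$ over $E_F$.

\section{The structure of \texorpdfstring{$A^p_\om$}{the Bergman space}}

\subsection{Chords and boxes}\label{s:geom}
We have $1/m(0)\le W(z)\le1/\om(\{|\zeta|\ge|z|\})$. So $\Psi$ is finite, convex,
nondecreasing and bounded below on $(-\infty,0)$. Since $m(t)\to0$ as $t\to\infty$,
we have $\Psi(x)\to\infty$ as $x\to0$. The height of the chord over $[x_k,b]$ is
therefore continuous in $b$ and tends to $0$ and $\infty$ at the two ends of
$(x_k,0)$. Hence $x_{k+1}$ exists. Also $\Psi(x_{k+1})\ge\Psi(x_k)+1$, so $x_k\to0$.

Put $\Delta_k=x_{k+1}-x_k$, $w_k=e^{-\Psi(x_k)}$ and $\ell_{-1}\equiv\Psi(x_0)$. On
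$[x_k,x_{k+1}]$ we have $\ell_{k\pm1}\le\Psi$. So the maxima of $\ell_k-\ell_{k\pm1}$
on this interval are at least $1$. That is,
\begin{equation}\label{gap}
(t_k-t_{k-1})\Delta_k\ge1,\qquad(t_{k+1}-t_k)\Delta_k\ge1\qquad(k\ge0).
\end{equation}
In particular $t_k\uparrow\infty$ and $\delta_k,\delta_{k+1}\le\Delta_k/2$. It
follows that $\rho$ is continuous at the endpoints of the $Z_k$, hence
$1$-Lipschitz, and that $\rho\le\min\{\frac12,|Z_k|\}$ on $Z_k$.

The following facts are now immediate. Each zone contains finitely many boxes, and
their sizes are consecutive powers of $2$. Two boxes are nested or disjoint, exactly
as their bases are. A box is either a \emph{root} (a maximal box) or has a parent of
twice its size. Each box $B$ is the disjoint union of the tops of the boxes
contained in $B$. Finally, if the $k$th zone has a box of size $l$, then
$|Z_k|\ge l/2$. As the $Z_k$ are disjoint intervals, this gives
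\begin{equation}\label{finite}
\text{a set of diameter $O(l)$ meets $O(1)$ boxes of size comparable to $l$.}
\end{equation}
The same is of course true of squares.

Let $\Phi=\max_{k\ge-1}\ell_k$. It equals $\ell_k$ on $[x_k,x_{k+1}]$ and $\ell_{-1}$
on $(-\infty,x_0]$. The difference $\Phi-\Psi$ is bounded, so $W\asymp e^\Phi$.
The quotient of $w_{j+1}e^{tx_{j+1}}$ by $w_je^{tx_j}$ is $e^{(t-t_j)\Delta_j}$.
Thus \eqref{gap} gives
\begin{equation}\label{decay}
w_je^{tx_j}\le e^{1-|j-k|}\,w_ke^{tx_k}\qquad(t_{k-1}\le t\le t_k,\ j\ge0).
\end{equation}
For $t>0$ we have $m(t)=\sup_{x<0}e^{tx-\Psi(x)}$. Indeed, $\ge$ holds by
definition, and equality is attained at $x=(\log m)'(t)$ because $\log m$ is convex.
With \eqref{decay} we obtain
\begin{equation}\label{moments}
m(t)\asymp\sup_{x<0}e^{tx-\Phi(x)}=\max_kw_ke^{tx_k}\asymp\sum_kw_ke^{tx_k}.
\end{equation}
By monotone convergence this also holds for $t=0$.

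\subsection{An equivalent norm and a maximal inequality}
Let $U_f(x)=\int_\T|f(x,\theta)|^pd\theta$. By Hardy's convexity theorem, $\log U_f$
is nondecreasing and convex for analytic $f\not\equiv0$.

\begin{lemma}\label{l:norm}
For $0<p<\infty$ and $f$ analytic, $\|f\|^p_{A^p_\om}\asymp\sum_kw_kU_f(x_k)$.
\end{lemma}

\begin{proof}
Write $U=U_f$ and fix $b\in(-1,0)$. Apply the chord construction to $\log U$ on
$[-1,b]$. It gives points $-1=\xi_0<\dots<\xi_{n+1}=b$ and chords $L_0,\dots,L_n$
with nonnegative slopes. All have height $1$, except that $L_n$ has height at most
$1$. The proof of \eqref{gap} applies to each $L_j$ with $j<n$ and its neighbours.

Let $E=\sum_je^{L_j}$. Then $U\le E$ on $[-1,b]$. Given $x<0$, choose $k$ so that
$[\xi_k,\xi_{k+1}]$ is nearest to $x$. By \eqref{gap} for these chords,
\[
L_{j+1}(x)\le L_j(x)-1\quad(k<j<n),\qquad L_{j-1}(x)\le L_j(x)-1\quad(0<j<k).
\]
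Since $L_j\le1+\log U$ everywhere, we get $E\le12\,U$ on $(-\infty,0)$. By
\eqref{moments}, $\int E\,d\om\asymp\sum_kw_kE(x_k)$. Hence
\[
\sum_{x_k\le b}w_kU(x_k)\lesssim\int U\,d\om,\qquad
\int_{\{-1\le x\le b\}}U\,d\om\lesssim\sum_kw_kU(x_k).
\]
Let $b\to0$, and note that $\int_{\{x<-1\}}U\,d\om\le m(0)U(x_0)$.
\end{proof}

For a function $g$ on $\Omega$ define a function on $\Lambda$ by
\[
\cN g=\sup_B\Big(\sup_{B^\circ}|g|\Big)\one_{B^*}.
\]
Note that $\cN\one_B=\one_{B^*}$.

\begin{lemma}\label{l:max}
For $0<p<\infty$ and $f$ analytic,
$\|\cN(fW^{-1/p})\|_{L^p(\Lambda)}\lesssim\|f\|_{A^p_\om}$.
\end{lemma}

\begin{proof}
Let $v=|f|^{p/2}e^{-\Phi/2}$ and $v_j=v(x_j,\cdot)$, so that
$\|v_j\|_2^2=w_jU_f(x_j)$. By Lemma \ref{l:norm} it suffices to prove
\begin{equation}\label{three}
\|\cN v(k,\cdot)\|_2^2\lesssim\sum_{j\ge0,\ |j-k|\le1}\|v_j\|_2^2 .
\end{equation}
Let $z=(x,\theta)$ with $x\in Z_k$, and let $(k,\vartheta)\in B(z)^*$. Then
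$|\theta-\vartheta|<2\rho(x)$.

Suppose first that $|x-x_k|\ge\delta_k$, and let $x_j<x<x_{j+1}$, where
$j\in\{k-1,k\}$. On this annulus $v$ is subharmonic, because $\Phi$ is harmonic
there. So $v$ is at most the exterior Poisson integral of $v_j$ plus the interior
Poisson integral of $v_{j+1}$. Both $x-x_j$ and $x_{j+1}-x$ are at least $\rho(x)$.
The nontangential estimate for Poisson integrals gives
$v(z)\lesssim Mv_j(\vartheta)+Mv_{j+1}(\vartheta)$, and $M$ is bounded on $L^2$.

Suppose now that $|x-x_k|<\delta_k$. On $[x_k-2\delta_k,x_k+2\delta_k]$ we have
$|\Phi-\ell_k|\le1$. The sub-mean value inequality for $|f|^pe^{-\ell_k}$ in the
variable $x+2\pi i\theta$ gives
\[
v(z)^2\lesssim\delta_k^{-2}\int_{x_k-2\delta_k}^{x_k+2\delta_k}
\int_{\vartheta-3\delta_k}^{\vartheta+3\delta_k}v(x',\theta')^2\,d\theta'\,dx'.
\]
The right side does not depend on $z$. Its integral in $\vartheta$ is at most a
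constant times the maximum of $U_fe^{-\Phi}$ on $[x_k-2\delta_k,x_k+2\delta_k]$. The
function $U_fe^{-\Phi}$ is log-convex between consecutive points $x_j$ and
nondecreasing on $(-\infty,x_0]$. So this maximum is at most
$\max_{|j-k|\le1}\|v_j\|_2^2$, and \eqref{three} follows.
\end{proof}

\subsection{Analytic majorants}

\begin{lemma}\label{l:atoms}
Let $0<p<\infty$. There are polynomials $f_B^-,f_B^+$ such that
$|f_B^-|+|f_B^+|\gtrsim W^{1/p}$ on $B$ and
\[
\Big\|\sum_B\lambda_B(\pm f_B^-\pm f_B^+)\Big\|_{A^p_\om}
\lesssim\Big\|\sum_B\lambda_B\one_{B^*}\Big\|_{L^p(\Lambda)}
\]
for all finitely supported $\lambda_B\ge0$ and all choices of signs.
\end{lemma}

\begin{proof}
Fix an integer $L>\max\{1,1/p\}$ and put $\varepsilon=\min\{1/20,1/(2pL)\}$. Let
$n_k=\lceil t_k/p\rceil$ for $k\ge-1$. Let $B$ have base $\{k\}\times I$, let
$\theta_B$ be the centre of $I$, and let $a=e^{x_k+2\pi i\theta_B}$. With
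$N=1+\lfloor\varepsilon/|B|\rfloor$ put
\[
D(\xi)=\Big(\frac1N\sum_{j=0}^{N-1}\xi^j\Big)^L,\qquad
f_B^-=w_k^{-1/p}\Big(\frac za\Big)^{n_{k-1}}D\Big(\frac za\Big),\qquad
f_B^+=w_k^{-1/p}\Big(\frac za\Big)^{n_k}D\Big(\frac az\Big).
\]
The degree of $D$ is an integer not exceeding
$L\varepsilon/\delta_k\le(t_k-t_{k-1})/p$, so it is at most $n_k-n_{k-1}$. Thus both
$f_B^\pm$ are polynomials with spectrum in $[n_{k-1},n_k]$.

For $z\in B$ we have $z/a=e^\tau$ with $|\tau|\le5|B|$. Hence
$\operatorname{Re}(z/a)^{\pm j}\ge\frac12$ for $0\le j<N$, and
$|D((z/a)^{\pm1})|\ge2^{-L}$. Since $|pn_j-t_j|\le p$ and $|x-x_k|\le1$, we get
$|f_B^-|^p\gtrsim e^{\ell_{k-1}}$ and $|f_B^+|^p\gtrsim e^{\ell_k}$ on $B$. As
$\Phi=\max\{\ell_{k-1},\ell_k\}$ on $Z_k$, the first assertion follows.

Let $F_k$ be the part of the sum that comes from the $k$th zone. On the circle $x=x_k$,
\[
w_k^{1/p}|f_B^\pm|\le\min\{1,(2N|\theta-\theta_B|)^{-1}\}^L\lesssim(M\one_I)^L .
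\]
The Fefferman--Stein theorem \cite{FS} says that $M$ is bounded on $L^{pL}(\ell^L)$,
since $L>1$ and $pL>1$. Applied to the functions $\lambda_B^{1/L}\one_I$, it gives
\begin{equation}\label{blocks}
\sum_kw_kU_{F_k}(x_k)\lesssim\Big\|\sum_B\lambda_B\one_{B^*}\Big\|_p^p .
\end{equation}
Because of the spectrum of $F_k$, the function $U_{F_k}(x)e^{-pn_{k-1}x}$ is
nondecreasing and $U_{F_k}(x)e^{-pn_kx}$ is nonincreasing. Use \eqref{decay} with
$t=t_{k-1}$ for $j<k$ and with $t=t_k$ for $j>k$. This gives
\[
w_jU_{F_k}(x_j)\le e^{p+1-|j-k|}\,w_kU_{F_k}(x_k).
\]
With $\kappa=\min\{1,p\}$ and $F=\sum_kF_k$ we obtain
\[
\big(w_jU_F(x_j)\big)^{\kappa/p}\lesssim
\sum_ke^{-\kappa|j-k|/p}\big(w_kU_{F_k}(x_k)\big)^{\kappa/p}.
\]
Young's inequality in $\ell^{p/\kappa}$, Lemma \ref{l:norm} and \eqref{blocks}
finish the proof.
\end{proof}

Call a Borel function $g\ge0$ \emph{elementary} if it is bounded and supported in
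finitely many zones. For such $g$ there are finitely supported $\lambda_B\ge0$ with
\begin{equation}\label{levels}
g\le\max_B\lambda_B\one_B,\qquad
\sum_B\lambda_B^a\one_{B^*}\le C(a)(\cN g)^a\quad\text{for every }a>0 .
\end{equation}
Indeed, for $i\in\mathbb Z$ let $\mathcal F_i$ consist of the maximal boxes among
those with $\sup_{B^\circ}g>2^i$. Their bases partition $\{\cN g>2^i\}$. Take
$\lambda_B=\max\{2^{i+1}:B\in\mathcal F_i\}$, and $\lambda_B=0$ if there is no such $i$.

\begin{proposition}\label{p:transfer}
Let $X$ be $T^q_s(\nu,\sigma)$ or $L^q(\eta)$. Then
\[
\|I_d\|_{A^p_\om\to X}\asymp\sup\big\{\|gW^{1/p}\|_X:g\ge0,\ \|\cN g\|_{L^p(\Lambda)}\le1\big\}.
\]
\end{proposition}

\begin{proof}
The inequality $\lesssim$ is Lemma \ref{l:max}. For the converse we may assume, by
monotone convergence, that $g$ is elementary. Take $\lambda_B$ from \eqref{levels},
and let $F$ be the sum in Lemma \ref{l:atoms} with independent random signs. Then
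$\|F\|_{A^p_\om}\lesssim\|\cN g\|_p\le1$.

At a fixed point, $|F|$ is at least the modulus of any given term with probability
at least $\frac12$, as one sees by changing the sign of that term. So
$(gW^{1/p})^\kappa\lesssim\E|F|^\kappa$ for each $\kappa>0$. Take
$\kappa=\min\{q,s\}$, or $\kappa=q$ if $X=L^q(\eta)$. Minkowski's inequality gives
$\|gW^{1/p}\|_X^\kappa\lesssim\E\|F\|_X^\kappa\lesssim\|I_d\|^\kappa$.
\end{proof}

Thus in Theorem \ref{t:main} we have $\|I_d\|^s\asymp K$, where $K$ is the best constant in
\begin{equation}\label{K}
\|\cA(g\mu)\|_{L^u(\sigma)}\le K\|\cN g\|_{L^P(\Lambda)},\qquad g\ge0 .
\end{equation}

\section{Carleson measures, cases (a), (c), (d), and compactness}

\begin{lemma}\label{l:carleson}
For $0<a<\infty$,
$\ \sup\{\int g\,d\eta:g\ge0,\ \|\cN g\|_a\le1\}\asymp C_a(\eta)$.
\end{lemma}

\begin{proof}
Let $a\le1$. The choice $g=|B|^{-1/a}\one_B$ gives $\gtrsim$. For elementary $g$,
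\eqref{levels} gives
\[
\int g\,d\eta\le C_a(\eta)\sum_B\lambda_B|B|^{1/a}
\le C_a(\eta)\Big(\sum_B\lambda_B^a|B|\Big)^{1/a}\lesssim C_a(\eta)\|\cN g\|_a .
\]
Let $a>1$. Then $\int g\,d\eta\le\int_\Lambda\cN g\cdot\cS\eta$, which gives
$\lesssim$. Conversely, for $0\le\vp\in L^a(\Lambda)$ let $g(z)=\av\vp_{B(z)}$. Then
$\cN g\le M\vp$ and $\int g\,d\eta=\int_\Lambda\vp\,\cS\eta$, so duality gives $\gtrsim$.
\end{proof}

Theorem \ref{t:carleson} follows from Proposition \ref{p:transfer} and Lemma
\ref{l:carleson}, applied with $a=p/q$ to $g^q$ and the measure $W^{q/p}\eta$.

\subsection*{Cases (a) and (c)}
Here $P\le1$. Let $K_1$ be the best constant in
\[
\Big\|\sum_B\lambda_Ba_B\Big\|_{L^u(\sigma)}\le K_1\|\lambda\|_{\ell^P}
\]
for finitely supported $\lambda\ge0$. By \eqref{levels}, $K\lesssim K_1$. Conversely
$K_1\le K$, because $g=\sum\lambda_B|B|^{-1/P}\one_B$ satisfies
$\|\cN g\|_P\le\|\lambda\|_{\ell^P}$.

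In case (a), $P\le\min\{1,u\}$, so $\|\cdot\|_u^P$ is subadditive. Hence
$K_1=\sup_B\alpha_B$.

In case (c), $u<P<1$. Define $K_\infty$ like $K_1$, with $\max_B$ in place of
$\sum_B$. Clearly $K_\infty\le K_1$. Let $\xi,\xi_B$ be independent positive random
variables with $\mathbb P(\xi\le t)=\mathbb P(\xi_B\le t)=e^{-1/t}$. Then
$\E\xi^a<\infty$ for $0<a<1$. For $c_B\ge0$, the variable $\max_Bc_B\xi_B$ has the
law of $\xi\sum_Bc_B$. By Fubini's theorem and Jensen's inequality,
\[
\E\xi^u\,\Big\|\sum_B\lambda_Ba_B\Big\|_u^u=\E\big\|\max_B\xi_B\lambda_Ba_B\big\|_u^u
\le K_\infty^u(\E\xi^P)^{u/P}\|\lambda\|_{\ell^P}^u .
\]
So $K_1\asymp K_\infty$. Finally,
$\|\max_B\lambda_Ba_B\|_u^u=\sup\sum_B\lambda_B^u\|\one_{G_B}a_B\|_u^u$, the supremum
being over disjoint families $(G_B)$. Taking the supremum over
$\|\lambda\|_{\ell^P}\le1$ shows that $K_\infty$ is the quantity in (c).

\subsection*{Case (d)}
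Here $u\le1\le P$. By Fubini's theorem and Lemma \ref{l:carleson},
\begin{equation}\label{dual}
\sup_{\|\cN g\|_P\le1}\int\cA(g\mu)\,h\,d\sigma\asymp
C_P\Big(\Big(\int_{T(\cdot)}h\,d\sigma\Big)\mu\Big).
\end{equation}
This settles $u=1$. Let $u<1$. H\"older's inequality gives
$\|F\|_u\le\|1/h\|_{u/(1-u)}\int Fh\,d\sigma$ for $F\ge0$. So $K$ is at most a
constant times the infimum in (d).

For the converse we use Maurey's theorem \cite[Th\'eor\`eme 2]{Ma}: if a convex set
of nonnegative functions is bounded by $K$ in $L^u(\sigma)$, $0<u<1$, then there is
$\gamma\ge0$ with $\|\gamma\|_{u/(1-u)}\le1$ such that $\int F/\gamma\,d\sigma\le K$
for all $F$ in the set (with $0/0=0$). The set
$\{\cA(g\mu):g\ge0,\ \|\cN g\|_P\le1\}$ is convex because $P\ge1$. For small
$\varepsilon>0$ the function $h=2/(\gamma+\varepsilon)$ is admissible in (d), and
the left side of \eqref{dual} is at most $2K$.

\subsection*{Compactness}
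Let $X=T^q_s(\nu,\sigma)$ and
$e_R=\sup\{\|\one_{\{|z|>R\}}f\|_X:\|f\|_{A^p_\om}\le1\}$. We must show that the
embedding is compact if and only if $e_R\to0$. A bounded sequence in $A^p_\om$ has a
subsequence converging locally uniformly to an element of $A^p_\om$. If $e_R\to0$,
this subsequence converges in $X$. Conversely, $\|\one_{\{|z|>R\}}f\|_X\to0$ for
each $f\in X$ by dominated convergence, and the convergence is uniform on totally
bounded sets.

Now let $q<p$ and $K<\infty$, and suppose that $e_R\not\to0$. Then there is
$\varepsilon>0$ with the following property. For every $k$ there is $g\ge0$,
supported in the zones of index at least $k$, with $\|\cN g\|_P\le1$ and
$\|\cA(g\mu)\|_u>\varepsilon$. The function $\cA(g\mu)$ also vanishes outside these
zones. By monotone convergence we can choose inductively disjoint finite unions of
zones $Y_n$, and $g_n\ge0$ supported in $Y_n$, with $\|\cN g_n\|_P\le1$ and
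$\|\one_{Y_n}\cA(g_n\mu)\|_u>\varepsilon$. Applying \eqref{K} to $g_1+\dots+g_n$
gives $\varepsilon n^{1/u}\le Kn^{1/P}$ for all $n$. This is impossible since $u<P$.

\section{Case (b)}

In this section $1<P,u<\infty$ and $\fK=[\alpha]_r+[\alpha']_r+[\alpha'']_r$. We
prove that $K\asymp\fK$.

\subsection{Preliminaries}
For a square $Q=J\times I$ put
\[
Q^\sharp=\bigcup_{j=3}^6(Q+j),\qquad
\widetilde Q=\{(x,\theta)\in\Omega:\dist(x,J)\le|Q|/2,\ \theta\in I\}.
\]
A box $B$ has radial width at most $2|B|$. Hence
\begin{equation}\label{boxin}
B\cap Q\ne\emptyset,\quad|B|\le|Q|/4\quad\Longrightarrow\quad
B\subset\widetilde Q\ \text{ and }\ B\subset\bigcup_{|j|\le1}(Q+j)^\flat .
\end{equation}

Fix $z=(x,\theta)\in\Omega$ and $y<0$, and consider slices by the circle
$\{y\}\times\T$. For $y>x$ the slice of $T(z)$ is an arc centred at $\theta$ of
length comparable to $y-x$, and otherwise it is empty. For $y>x$ there is a square
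$Q=J\times I\ni z$ with $3|Q|\le y-x<6|Q|$, and then the slice of $Q^\sharp$ is $I$.
Conversely, if $z\in\widetilde Q$ and the slice of $Q^+$ is not empty, then
$|Q|/2\le y-x\le9|Q|$. There are $O(1)$ such squares, and their slices are arcs of
length $|Q|$ containing $\theta$.

If arcs $I_z$ and $I_z'$ intersect and have comparable lengths, then
$\int_{I_z}h\lesssim\int_{I'_z}Mh$ for $h\ge0$. By duality, the functions
$\int\one_{I_z}d\eta(z)$ and $\int\one_{I'_z}d\eta(z)$ have comparable norms in
$L^u(\T)$. Apply this for each $y$ and integrate, using that $\sigma$ is radial.
For every $\eta$ we get
\begin{equation}\label{model}
\|\cA\eta\|_{L^u(\sigma)}\lesssim\Big\|\sum_Q\eta(Q)\one_{Q^\sharp}\Big\|_{L^u(\sigma)}
\le\Big\|\sum_Q\eta(\widetilde Q)\one_{Q^+}\Big\|_{L^u(\sigma)}
\lesssim\|\cA\eta\|_{L^u(\sigma)}.
\end{equation}
The same description of the slices gives, for every square $Q_0$,
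\begin{equation}\label{tau}
\sum_{|Q|\le|Q_0|}\sigma(Q^+\cap Q_0)\one_{\widetilde Q}(z)\lesssim\sigma(Q_0\cap T(z)).
\end{equation}
Indeed, for $z\in\widetilde Q$, a nonempty slice of $Q^+\cap Q_0$ is the whole arc of
$Q$, and the slice of $T(z)$ covers a fixed proportion of it.

We use the following inequality of Cascante, Ortega and Verbitsky
\cite[Proposition 2.2]{COV}. For $1<a<\infty$ and $c_I\ge0$ indexed by dyadic arcs,
\[
\Big\|\sum_I\frac{c_I}{|I|}\one_I\Big\|_a^a\asymp
\sum_Ic_I\Big(\frac1{|I|}\sum_{I'\subset I}c_{I'}\Big)^{a-1}.
\]
Applied on each circle of $\Lambda$, it gives
\begin{equation}\label{wolff}
C_P(\eta)^{P'}\asymp\int\Big(\frac{\eta(B(z))}{|B(z)|}\Big)^{P'-1}d\eta(z),
\qquad\text{in particular}\quad C_P(\one_B\mu)^{P'}\asymp\beta(B).
\end{equation}
Let $c_Q\ge0$, $H_1=\sum c_Q\one_{Q^\flat}$ and $H_2=\sum c_Q\one_{\widetilde Q}$. By
\eqref{boxin}, $H_1(z)\le\inf_{B(z)}H_2$. Therefore
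$\int H_1^{P'}d\beta\le\int H_2(z)\big(|B(z)|^{-1}\int_{B(z)}H_2\,d\mu\big)^{P'-1}d\mu(z)$,
and \eqref{wolff} gives
\begin{equation}\label{flat}
\Big\|\sum_Qc_Q\one_{Q^\flat}\Big\|_{L^{P'}(\beta)}\lesssim
C_P\Big(\Big(\sum_Qc_Q\one_{\widetilde Q}\Big)\mu\Big).
\end{equation}

In each of the three forests the sets $E_F$ increase with $F$, and incomparable
nodes have disjoint sets. So the associated maximal operator is bounded on
$L^a(\fm)$ for $1<a<\infty$, with a bound depending only on $a$. This has two
standard consequences. First, for a sparse family and $c_F\ge0$,
\begin{equation}\label{sparse}
\Big\|\sum_Fc_F\one_{E_F}\Big\|_a^a\lesssim\sum_Fc_F^a\,\fm(E_F).
\end{equation}
Second, let $0\le\vp\in L^a(\fm)$, and ignore the nodes of measure zero. Declare the
roots \emph{principal}. Below a principal node $F$, declare principal the maximal
$F'$ with $\av\vp_{F'}>2\av\vp_F$. The principal nodes form a sparse family. If
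$\pi F$ is the least principal node containing $F$, then
\begin{equation}\label{principal}
\av\vp_F\le2\av\vp_{\pi F},\qquad
\sum_{F\text{ principal}}\av\vp_F^a\,\fm(E_F)\lesssim\|\vp\|_a^a .
\end{equation}

Finally, define an operator $V$ and its adjoint by
\[
V\gamma=\sum_Q\Big(\int_{Q^\flat}\gamma\,d\beta\Big)\one_{Q^+},\qquad
V^*h=\sum_Q\Big(\int_{Q^+}h\,d\sigma\Big)\one_{Q^\flat}.
\]

\subsection{Necessity}
Let $\mathcal R:L^a(\fm)\to L^b$ be a bounded positive linear operator, where
$1<a,b<\infty$ and $\max\{0,1/b-1/a\}=1/r$. For a sparse family, \eqref{sparse} gives
\[
\sum_Fc_F^b\|\mathcal R\one_{E_F}\|_b^b\le\Big\|\mathcal R\sum_Fc_F\one_{E_F}\Big\|_b^b
\lesssim\|\mathcal R\|^b\Big(\sum_Fc_F^a\,\fm(E_F)\Big)^{b/a}.
\]
Optimizing in $c_F\ge0$, we obtain
\begin{equation}\label{nec}
\big[\fm(E_F)^{-1/a}\|\mathcal R\one_{E_F}\|_b\big]_r\lesssim\|\mathcal R\|.
\end{equation}

Assume $K<\infty$. The operator $\mathcal R\vp=\cA(\av\vp_{B(\cdot)}\,\mu)$ maps
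$L^P(\Lambda)$ to $L^u(\sigma)$ with norm $\lesssim K$. We have
\[
\mathcal R\one_{B^*}\ge\cA(\one_B\mu),\qquad
\mathcal R^*\one_Q=\cS\big(\sigma(Q\cap T(\cdot))\mu\big).
\]
Since $1/P'-1/u'=1/u-1/P$, \eqref{nec} applies to both $\mathcal R$ and
$\mathcal R^*$. It gives $[\alpha]_r+[\alpha']_r\lesssim K$.

For $h\ge0$, \eqref{flat}, Lemma \ref{l:carleson} and \eqref{model} give
\[
\|V^*h\|_{L^{P'}(\beta)}\lesssim\sup_{\|\cN g\|_P\le1}
\int h\sum_Q(g\mu)(\widetilde Q)\one_{Q^+}\,d\sigma\lesssim K\|h\|_{L^{u'}(\sigma)}.
\]
So $V:L^P(\beta)\to L^u(\sigma)$ has norm $\lesssim K$. As
$V\one_{Q^\flat}\ge\sum_{R\subset Q}\beta(R^\flat)\one_{R^+}$, \eqref{nec} gives
$[\alpha'']_r\lesssim K$.

\subsection{A testing lemma}

\begin{lemma}\label{l:parallel}
Let $F$ run over the forest \textup{(F1)} or \textup{(F3)}, and $Q$ over
\textup{(F2)}. Let $c(F,Q)\ge0$ vanish unless $\fm(E_F)>0$, $|F|\asymp|Q|$ and
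$\dist(F,Q)\lesssim|Q|$. Put
\[
\tau_{F_0}=\fm(E_{F_0})^{-1/P}\Big\|\sum_{F\subset F_0}\sum_Qc(F,Q)\one_Q\Big\|_{L^u(\sigma)},
\]
\[
\tau^*_{Q_0}=\sigma(Q_0)^{-1/u'}\Big\|\sum_{Q\subset Q_0}\sum_Fc(F,Q)
\frac{\sigma(Q)}{\fm(E_F)}\one_{E_F}\Big\|_{L^{P'}(\fm)}.
\]
Then, for $\vp\ge0$,
\[
\Big\|\sum_{F,Q}c(F,Q)\av\vp_F\one_Q\Big\|_{L^u(\sigma)}
\lesssim([\tau]_r+[\tau^*]_r)\|\vp\|_{L^P(\fm)}.
\]
\end{lemma}

\begin{proof}
Let $0\le h\in L^{u'}(\sigma)$, and form the principal nodes of $\vp$ and of $h$.
The pairing of the sum with $h$ is at most
\begin{equation}\label{pairing}
4\sum_{F,Q}c(F,Q)\,\sigma(Q)\av\vp_{\pi F}\av h_{\pi Q}.
\end{equation}
Call $F_0$ and $Q_0$ \emph{linked} if $(F_0,Q_0)=(\pi F,\pi Q)$ for some nonzero term.

Each $Q_0$ is linked to $O(1)$ nodes $F_0$ with $|F_0|\ge|Q_0|$. To see this, take
$F,Q$ as above, and let $F'$ be the node with $F\subset F'\subset F_0$ and
$|F'|=\max\{|F|,|Q_0|\}$. Then $|F'|\asymp|Q_0|$ and $\dist(F',Q_0)\lesssim|Q_0|$. By
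\eqref{finite} there are $O(1)$ such $F'$, and $F_0=\pi F'$.

Let $h_{F_0}$ be the supremum of $\av h_{Q_0}\one_{Q_0}$ over the $Q_0$ linked to
$F_0$ with $|Q_0|\le|F_0|$. By the last paragraph and \eqref{principal},
$\sum_{F_0}\|h_{F_0}\|_{u'}^{u'}\lesssim\|h\|_{u'}^{u'}$. The terms of
\eqref{pairing} with $|\pi Q|\le|\pi F|$ contribute at most $4$ times
\[
\sum_{F_0}\av\vp_{F_0}\int h_{F_0}\sum_{F\subset F_0}\sum_Qc(F,Q)\one_Q\,d\sigma
\le\sum_{F_0}\av\vp_{F_0}\fm(E_{F_0})^{1/P}\,\tau_{F_0}\|h_{F_0}\|_{u'} .
\]
Since $1/P+1/r+1/u'\ge1$, H\"older's inequality and \eqref{principal} bound this by
$C[\tau]_r\|\vp\|_P\|h\|_{u'}$.

The other terms are symmetric. Each $F_0$ is linked to $O(1)$ squares $Q_0$ with
$|Q_0|>|F_0|$. Let $\vp_{Q_0}$ be the supremum of $\av\vp_{F_0}\one_{E_{F_0}}$ over
the $F_0$ linked to $Q_0$ with $|F_0|<|Q_0|$. These terms contribute at most
$4\sum_{Q_0}\av h_{Q_0}\sigma(Q_0)^{1/u'}\tau^*_{Q_0}\|\vp_{Q_0}\|_P
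\lesssim[\tau^*]_r\|\vp\|_P\|h\|_{u'}$.
\end{proof}

We apply the lemma twice. First take the forest (F3), with
$c(R,R+j)=\beta(R^\flat)$ for $2\le j\le7$. Then $\tau=\alpha''$, and
$\tau^*\lesssim\alpha'$ by \eqref{flat} and \eqref{tau}. Hence
\begin{equation}\label{V}
\|V\|_{L^P(\beta)\to L^u(\sigma)}\lesssim\fK .
\end{equation}

Next, let $Y(B,Q)\subset B\cap\widetilde Q$ be Borel sets that are pairwise disjoint
for each fixed $Q$ and are empty unless $|Q|/4\le|B|\le64|Q|$. We claim that
\begin{equation}\label{star}
\Big\|\sum_{B,Q}\av\vp_B\,\mu(Y(B,Q))\one_{Q^+}\Big\|_{L^u(\sigma)}\lesssim\fK\|\vp\|_P
\qquad(\vp\ge0).
\end{equation}
Use the forest (F1), with $c(B,Q)=\sum_{j=2}^7\mu(Y(B,Q-j))$. Since
$\sum_{B\subset B_0}\mu(Y(B,Q))\le\mu(B_0\cap\widetilde Q)$, \eqref{model} gives
$\tau\lesssim\alpha$. To estimate $\tau^*_{Q_0}$, pair the function in its
definition with $0\le\psi\in L^P(\Lambda)$. Put $g_\psi(z)=\max_{B\ni z}\av\psi_B$,
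so that $\cN g_\psi\le M\psi$. By \eqref{tau} and Lemma \ref{l:carleson}, the pairing is
\begin{align*}
\sum_{|Q|\le|Q_0|}\sigma(Q^+\cap Q_0)\sum_B\av\psi_B\,\mu(Y(B,Q))
&\lesssim\int g_\psi(z)\,\sigma(Q_0\cap T(z))\,d\mu(z)\\
&\lesssim\alpha'_{Q_0}\,\sigma(Q_0)^{1/u'}\|\psi\|_P .
\end{align*}
So $\tau^*\lesssim\alpha'$, and \eqref{star} follows.

\subsection{Sufficiency}
Assume $\fK<\infty$. Let $g\ge0$ and $\vp=\cN g\in L^P(\Lambda)$, so that
$g\le\av\vp_B$ on $B^\circ$. By \eqref{model} we must bound
$\sum_Q(g\mu)(Q)\one_{Q^\sharp}$ in $L^u(\sigma)$ by $C\fK\|\vp\|_P$. We split each
$Q$ into three parts according to the size of $B(z)$.

\smallskip
\emph{Part 1: $|B(z)|>64|Q|$.} This part is at most $\sum_B\av\vp_Bb_B$, where
\[
b_B=\sum_{64|Q|<|B|}\mu(B^\circ\cap Q)\one_{Q^\sharp}.
\]
If $b_B(y,\vartheta)>0$, then there is $(x,\theta)\in B^\circ$ with
$|y-x|\le|B|/8\le\rho(x)/4$ and $|\vartheta-\theta|\le|B|$. As $\rho$ is
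$1$-Lipschitz, $|B|\asymp\rho(y)$. By \eqref{finite}, the sets $\{b_B>0\}$ have
bounded overlap. Let $B_0$ run over the principal boxes of $\vp$. Using
\eqref{model}, \eqref{principal} and H\"older's inequality, we get
\[
\Big\|\sum_B\av\vp_Bb_B\Big\|_u^u\lesssim\sum_{B_0}\av\vp_{B_0}^u\Big\|\sum_{B\subset B_0}b_B\Big\|_u^u
\lesssim\sum_{B_0}\big(\av\vp_{B_0}|B_0|^{1/P}\alpha_{B_0}\big)^u
\lesssim[\alpha]_r^u\|\vp\|_P^u .
\]

\emph{Part 2: $|Q|/4<|B(z)|\le64|Q|$.} Apply \eqref{star} with $Y(B,Q)=B^\circ\cap Q$
for these sizes.

\smallskip
\emph{Part 3: $z\in Q^\flat$.} By monotone convergence we may restrict the sum to
finitely many squares $Q$ with $Q^\sharp\ne\emptyset$. Let $\mathcal M(Q)$ consist
of the maximal boxes among those that meet $Q$ and have size at most $|Q|/4$. This
is a finite disjoint family covering $Q^\flat$. Each member is a root or has size
exactly $|Q|/4$.

Fix $h\ge0$ with $\|h\|_{L^{u'}(\sigma)}\le1$, and put
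\[
h_B=\sum_{Q:\,B\in\mathcal M(Q)}\int_{Q^\sharp}h\,d\sigma,\qquad
H=\sum_Bh_B\one_B,\qquad S=\|\cS(H\mu)\|_{P'}<\infty .
\]
The pairing of Part 3 with $h$ is at most $\int gH\,d\mu\le S\|\vp\|_P$. It remains
to prove that $S\lesssim\fK$.

Let $\psi_B=\cS(\one_B\mu)$, so that $\cS(H\mu)=\sum_Bh_B\psi_B$. The function
$\psi_B$ is supported in $B^*$ and has integral $\mu(B)$. By \eqref{wolff},
$\|\psi_B\|_{P'}^{P'}\asymp\beta(B)$. For $B'\supset B$, the difference
$\psi_{B'}-\psi_B$ is a nonnegative constant on $B^*$. So on $B^*$ we have
\[
\sum_{B'\supset B}h_{B'}\psi_{B'}=H_B\psi_B+D_B,\qquad H_B=\sum_{B'\supset B}h_{B'},
\]
where the sums include $B'=B$. Here $D_B$ is a constant with
$0\le D_B\le\inf_{B^*}\cS(H\mu)$, and $D_B=0$ if $B$ is a root.

Apply the elementary inequality
$(\sum_ic_i)^{P'}\le P'\sum_ic_i(\sum_{j\le i}c_j)^{P'-1}$ along the chain of boxes
whose bases contain a given point, largest box first, and integrate over $\Lambda$.
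Since $H_B\le H$ on $B$, we obtain
\begin{equation}\label{oinarov}
\begin{split}
S^{P'}&\lesssim\sum_Bh_BH_B^{P'-1}\beta(B)+\sum_Bh_B\,\mu(B)D_B^{P'-1}\\
&\le\int H^{P'}d\beta+\sum_Bh_B\,\mu(B)D_B^{P'-1}.
\end{split}
\end{equation}

For $|j|\le1$ and $Q+j\ne\emptyset$ we have $Q^\sharp\subset(Q+j)^+$. So
\eqref{boxin} gives $H\le3V^*h$, and by \eqref{V} the first term on the right of
\eqref{oinarov} is $\lesssim\fK^{P'}$.

For the second term put $\psi=\cS(H\mu)^{P'-1}$. Then $D_B^{P'-1}\le\av\psi_B$ and
$\|\psi\|_P=S^{P'-1}$. Roots contribute nothing, so this term is at most
\[
\int h\sum_Q\ \sum_{B\in\mathcal M(Q),\ |B|=|Q|/4}\av\psi_B\,\mu(B)\one_{Q^+}\,d\sigma
\lesssim\fK S^{P'-1},
\]
by \eqref{star} with $Y(B,Q)=B$ for these pairs. Thus
$S^{P'}\lesssim\fK^{P'}+\fK S^{P'-1}$, and $S\lesssim\fK$. This completes the proof
of Theorem \ref{t:main}.\qed

\section{Proof of Theorem \ref{t:sharp}}

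Let $\epsilon(z)$ be the norm of evaluation at $z$ on $A^p_\om$. Theorem
\ref{t:carleson}, applied to a point mass, gives $\epsilon(z)^p\asymp W(z)/\rho(x)$
for $z=(x,\theta)\in\Omega$. Put $\Theta(z)=\om(T(z))\epsilon(z)^p$ and
$d=p+s-ps/q$.

We claim that $\inf_\Omega\Theta>0$. Let $\nu$ be a point mass $c$ at $z$. Then the
$s$th power of the norm of the left embedding in \eqref{PRS} is
$c\,\om(T(z))^{s/q}\epsilon(z)^s$. The $d$th power of the norm of the right one is
$c\,\om(T(z))\epsilon(z)^d$. The second quantity is $\Theta(z)^{1-s/q}$ times the first.

Suppose that $\Theta(z_n)\to0$. Then $|z_n|\to1$. Since $q\ne s$, after passing to a
subsequence we can choose masses $c_n$ such that one of the two quantities is at
most $2^{-n}$ for all $n$, while the other tends to infinity. For the sum of these
point masses exactly one of the embeddings in \eqref{PRS} is bounded. This
contradiction proves the claim.

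Now take $x=(x_k+x_{k+1})/2$, so that $\rho(x)=\Delta_k/2$. By \eqref{moments},
$m(t_k)\asymp e^{t_kx-\Phi(x)}$. Writing $y=\log|\zeta|$, we have
\[
\om(T(z))\le\int(y-x)_+\,d\om(\zeta)\le\frac1{t_k}\int e^{t_k(y-x)}\,d\om(\zeta)
\asymp\frac1{t_kW(z)} .
\]
The claim therefore gives $t_k\Delta_k\le C$. By \eqref{gap},
$t_{k+1}\ge(1+1/C)t_k$. Hence $|x_k|=\sum_{j\ge k}\Delta_j\lesssim1/t_k$. It follows
that $\Phi'(x)\lesssim1/|x|$ almost everywhere, so $\Phi(x/2)\le\Phi(x)+C'$ for all
$x<0$. By \eqref{moments},
\[
m(2t)\asymp\sup_{x<0}e^{tx-\Phi(x/2)}\gtrsim m(t).
\]
This doubling condition on the moments is equivalent to $\om\in\DD$
\cite[Lemma 2.1]{Pe}.\qed

\end{document}
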